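\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage,url}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\op}[1]{\operatorname{#1}}
\newcommand{\Hom}{\op{Hom}}
\providecommand{\abs}[1]{\lvert#1\rvert}
\providecommand{\norm}[1]{\lVert#1\rVert}

\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}
\title[]{Indicators of logarithmic width and the equivalence problem for unitary fusion categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that tensor equivalence of two unitary fusion categories of global dimension at most $D$
can be decided from their $F$-symbols in $D^{O(\log D)}$ arithmetic operations. Fusion multiplicities
are arbitrary, and no matching of the simple objects has to be supplied. The same bound holds for
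braided equivalence and, if roots of polynomials may be extracted, for Morita equivalence.
\par
The algorithm compares numerical invariants that generalize the higher Frobenius-Schur indicators.
Each invariant is attached to a sequence of surfaces, and the usual indicator sums come from a torus
with one hole. We show that surfaces of size $O(\log D)$ already give a complete invariant.
\end{abstract}
\maketitle

\section{Introduction}
\label{section-introduction}

A fusion category (see \cite{ENO:OFC}) is specified by a finite list of numbers, its $F$-symbols, but
this list is far from unique. One may permute the simple objects and change the basis in every
space $\Hom(c, a \otimes b)$. So anyone who classifies fusion categories needs a way to recognize when two
lists describe the same category, preferably by comparing numerical invariants.
\par
Basak and Johnson \cite{BJ:I} showed that the higher Frobenius-Schur indicators $\nu_k(X)$ of Ng and
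Schauenburg \cite{NS:FS} do this for Tambara-Yamagami categories. They also recorded questions of
Montgomery and Ng on how far such a statement extends. Since then it has turned out that the familiar
invariants are not complete. Modular data do not determine a modular category \cite{MS:MD}, even when all
links with two components are added \cite{LT:STW}, and they fail to separate the centers of some
Haagerup-Izumi categories \cite{GSY:HI}.
\par
Complete invariants do exist. Hagge and Titsworth \cite{HT:GI} proved this for fusion categories using
geometric invariant theory; for semisimple Hopf algebras see \cite{DKS:CI} and \cite{M:GIT}. When all
fusion multiplicities are $0$ or $1$, the changes of basis form a torus, and \cite{HT:GI} gives a fast test
for each matching of the simple objects; see also \cite{V:T}. In general the changes of basis form a
nonabelian group whose dimension is comparable to a power of the size of the input. The existence proofs give no
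useful bound on which invariants are needed, and we know of no earlier test that runs in subexponential time.
This article gives a complete family of invariants for unitary fusion categories that can be compared
in quasi-polynomial time.
\par
To state the result we need some notation. If $\Sigma$ is a surface with total genus $g$ and $b$
boundary circles, its {\it size} is
\begin{equation*}
\kappa(\Sigma) = g + 2b.
\end{equation*}
A {\it closed movie} $M$ is a sequence of surfaces that begins and ends with the empty surface, in which
each step adds a band, cuts a band, creates an annulus or deletes an annulus. Its {\it width} is the
largest size that occurs. A unitary fusion category $\cC$ assigns to $M$ a number $\nu_M(\cC)$,
which we call the {\it indicator} of $M$. The sums $\sum_X \dim(X) \nu_k(X)$ studied in \cite{BJ:I}
are indicators of movies of width $4$. For $D \geq 2$, put
\begin{equation}
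t = \lceil 2 \log_2 D \rceil + 7, \qquad k = 576 t, \qquad w(D) = 15 k + 11.
\label{eq-constants}
\end{equation}
Thus $w(D) = O(\log D)$. We have made no effort to keep the constants small.

\begin{theorem}
Let $\cC$ and $\cC'$ be unitary fusion categories of global dimension at most $D$.
\par
(a) One has $\cC \simeq \cC'$ as tensor categories if and only if $\nu_M(\cC) = \nu_M(\cC')$ for all closed
movies $M$ of width at most $w(D)$.
\par
(b) There is a deterministic algorithm that decides whether $\cC \simeq \cC'$ using $D^{O(\log D)}$
arithmetic operations and zero tests. Its input consists of the fusion rules, the dimensions of the simple
objects and the $F$-symbols in any gauge. If the categories are inequivalent, it returns a movie that separates them.
\label{t-main}
\end{theorem}

The number of $F$-symbols lies between two fixed powers of the global dimension, so the bound is
quasi-polynomial in the length of the input. In theorem \ref{t-Morita} we obtain the same bound for braided
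equivalence and for Morita equivalence. For the categories $\op{Vec}_G$, part (b) is the classical bound for
group isomorphism, attributed to Tarjan \cite{Mi:N}. That bound comes from listing the possible images of
$\log_2 \abs{G}$ generators. For a general fusion category there is a continuum of candidates, so a different
idea is needed.
\par
We should say what is not proved here. Our argument uses unitarity in an essential way. Also, we do not
claim that the running time is optimal: a polynomial time test for groups has recently been announced \cite{GI:P},
and we do not know whether there is one for fusion categories.
\par
Here is an outline of the proof. Section \ref{section-skein} recalls the skein spaces $V(\Sigma)$ and defines the
indicators. The main step is in section \ref{section-handle}. There we show that if $\Sigma$ is connected and has genus at least $k$,
then $V(\Sigma)$ is spanned by skeins that avoid some handle. For $\op{Vec}_G$ this says that a homomorphism
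from a surface group to $G$ kills a handle. When the genus is large compared with $\abs{G}$, that follows from the pigeonhole
principle, as in \cite{DT:FC}; related questions are studied in \cite{L:M} and \cite{GGV:C}. To reach
logarithmic genus, and to treat all unitary categories, we average over exponentially many arcs carried by a graph
with $O(\log D)$ edges. The model for this is the use of random subproducts in finite groups \cite{ER:P}.
In section \ref{section-width} we use the empty handles to rewrite any movie as a linear combination of narrow ones.
In section \ref{section-determine} we show that the indicators of all movies determine the category. This step is
classical invariant theory, in the spirit of \cite{DKS:CI} and \cite{HT:GI}, and it completes the proof of part (a).
Section \ref{section-algorithm} contains the algorithm and its variants.

\section{Skein spaces and indicators of movies}
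\label{section-skein}

All surfaces are compact and oriented and have no closed components. They may be disconnected or empty.
Embeddings and homeomorphisms preserve orientation. An {\it arc} is a properly embedded interval, and
its endpoints may slide along the boundary during an isotopy.
\par
Let $\cC$ be a unitary fusion category with set of simple objects $\op{Irr}(\cC)$. We use the spherical
structure for which the dimensions $d_X$ of the simple objects are positive. It is unique
(\cite{ENO:OFC}, proposition 8.23), so every tensor equivalence preserves it. The global dimension is
$\dim(\cC) = \sum_X d_X^2$.
\newline
\par
{\bf Definition.} The {\it skein space} $V(\Sigma) = V_{\cC}(\Sigma)$ is spanned by the $\cC$-colored graphs in the
interior of $\Sigma$, modulo the relations of the graphical calculus in embedded disks (see \cite{K:SN}).
An embedding of surfaces induces a linear map of skein spaces that depends only on its isotopy class.
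One has $V(\Sigma \sqcup \Sigma') = V(\Sigma) \otimes V(\Sigma')$ and $V(\text{disk}) = V(\emptyset) = \CC$.
\newline
\par
Let $\Gamma$ be a {\it spine} of $\Sigma$, that is, a ribbon graph whose thickening is $\Sigma$.
By section 5 of \cite{K:SN},
\begin{equation}
V(\Sigma) = V(\Gamma) := \bigoplus_{\ell} \bigotimes_{v} \Hom(\one, X_{v,1} \otimes \dotsb \otimes X_{v,n_v}).
\label{eq-spine}
\end{equation}
Here $\ell$ runs over the labelings of the edges by simple objects, $v$ runs over the vertices, and
$X_{v,1}, \dotsc, X_{v,n_v}$ are the labels at $v$, oriented outwards and read in cyclic order.
\par
We use the usual inner product on this space (compare \cite{KKR:Q}). The summands are orthogonal.
On each of them we take the product of the forms $\varphi^{\dagger} \psi$ at the vertices and divide it by
$\prod_{e} d_{\ell(e)}$. Contracting an edge that is not a loop preserves this inner product. Indeed, by Schur's lemma,
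the composite of $\varphi \in \Hom(\one, Y \otimes X)$ and $\psi \in \Hom(\one, X^* \otimes Z)$ along a simple $X$ has
squared norm $\norm{\varphi}^2 \norm{\psi}^2 / d_X$, and different $X$ give orthogonal composites. Any two spines are related by
isotopies, contractions and their inverses \cite{H:T}. So the inner product does not depend on $\Gamma$, and
homeomorphisms act by unitary maps.
\newline
\par
{\bf Definition.} Let $\alpha$ be an arc in $\Sigma$ and let $\Sigma_{\alpha} \subset \Sigma$ be the surface cut along $\alpha$.
Thus $\Sigma$ is obtained from $\Sigma_{\alpha}$ by adding a band. Let $i_{\alpha} : V(\Sigma_{\alpha}) \to V(\Sigma)$ be
induced by the inclusion. Define $c_{\alpha}: V(\Sigma) \to V(\Sigma_{\alpha})$ as follows: if the strands that cross $\alpha$ have
total color $Y$, replace $\op{id}_Y$ by the projection onto the $\one$-isotypic part of $Y$, written as a sum of morphisms that
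factor through $\one$. Put $e_{\alpha} = i_{\alpha} c_{\alpha}$.

\begin{lemma}
(a) The map $i_{\alpha}$ is an isometry with adjoint $c_{\alpha}$. So $c_{\alpha} i_{\alpha} = 1$ and $e_{\alpha}$ is an orthogonal projection.
\par
(b) If $\alpha$ and $\beta$ are disjoint, then the operations $i_{\alpha}, c_{\alpha}$ commute with the operations $i_{\beta}, c_{\beta}$.
\label{l-local}
\end{lemma}
\begin{proof}
Choose a spine in which $\alpha$ and $\beta$ are dual to two different edges. In \eqref{eq-spine}, the map $i_{\alpha}$ is the
inclusion of the summands in which the edge dual to $\alpha$ has label $\one$, and $c_{\alpha}$ is the projection onto them.
\end{proof}

If $A$ is an annulus, then $V(A)$ has the orthonormal basis $\lbrace [X] \colon X \in \op{Irr}(\cC) \rbrace$, where $[X]$ is the
core colored by $X$. The {\it birth} map $\CC \to V(A)$ sends $1$ to $\sum_X d_X [X]$. Its adjoint is the {\it death} map
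$[X] \mapsto d_X$. Both have norm $\dim(\cC)^{1/2}$.
\newline
\par
{\bf Definition.} A {\it movie} from $\Sigma$ to $\Sigma'$ is a finite sequence of surfaces from $\Sigma$ to $\Sigma'$,
each obtained from the previous one by adding a band, cutting along an arc, or adding or removing an annulus component.
Surfaces may be replaced by homeomorphic ones along the way. Composing the maps $i_{\alpha}$, $c_{\alpha}$, birth and death
gives the {\it operator} of the movie, $V(\Sigma) \to V(\Sigma')$. The operator of the reversed movie is its adjoint.
For a closed movie $M$ the operator is a number, the {\it indicator} $\nu_M(\cC)$.
\newline
\par
The inner product is not used in this definition, so $\nu_M(\cC)$ depends only on the tensor equivalence class of $\cC$.
\newline
\par
{\bf Example.} Create an annulus and add a band joining its two boundary circles. In the resulting one-holed torus, choose
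coordinates in which the core of the annulus has class $(n,1)$, and cut along the arc of class $(0,1)$, which the core crosses $n$ times.
Then delete the annulus that remains. The color $X$ contributes $d_X$ times the trace of a rotation by one step on
$\Hom(\one, X^{\otimes n})$. With the appropriate orientation, the indicator of this movie is $\sum_X d_X \nu_n(X)$.
The sizes are $0,4,3,4,0$.
\newline
\par
Let $p$ be an interior point of $\Sigma$, let $\Sigma^{\circ}$ be $\Sigma$ with a small open disk about $p$ removed, and let
$f: V(\Sigma^{\circ}) \to V(\Sigma)$ be induced by the inclusion. A simple path $\gamma$ from $\partial \Sigma$ to $p$ gives an arc in
$\Sigma^{\circ}$. The inclusion $\Sigma^{\circ}_{\gamma} \subset \Sigma$ is isotopic to a homeomorphism, so $f i_{\gamma}$ is unitary. Define
\begin{equation*}
\iota_{\gamma} = i_{\gamma} (f i_{\gamma})^{-1} : V(\Sigma) \to V(\Sigma^{\circ}).
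\end{equation*}
This isometry pushes a skein off $\gamma$ and then punctures the surface at $p$. It depends only on the isotopy class
of the arc in $\Sigma^{\circ}$, and $f \iota_{\gamma} = 1$.

\begin{lemma}
(a) The map $f$ is the operator of a movie, and $\norm{f}^2 \leq \dim(\cC)$.
\par
(b) If $\gamma$ and $\gamma'$ meet only at $p$ and $\beta = \gamma \cup \gamma'$, then $\iota_{\gamma}^* \iota_{\gamma'} = e_{\beta}$.
\par
(c) If an arc $\alpha$ of $\Sigma$ is disjoint from $\gamma$, then $\iota_{\gamma} e_{\alpha} = e_{\alpha} \iota_{\gamma}$.
\label{l-puncture}
\end{lemma}
\begin{proof}
(a) A spine of $\Sigma^{\circ}$ is obtained from one of $\Sigma$ by adding a loop around $p$ and an edge leading to it.
A labeled graph is killed by $f$ unless that edge has label $\one$. In that case $f$ replaces the loop, with label $X$, by the factor $d_X$.
So $f$ is a cut followed by a death.
\par
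(b) By lemma \ref{l-local},
$\iota_{\gamma}^* \iota_{\gamma'} = (f i_{\gamma}) c_{\gamma} i_{\gamma'} (f i_{\gamma'})^* = j j^*$, where $j = f i_{\gamma} i_{\gamma'}$.
Cutting $\Sigma^{\circ}$ along $\gamma$ and $\gamma'$ gives $\Sigma_{\beta}$, so $j = i_{\beta}$.
\par
(c) The homeomorphism $\Sigma^{\circ}_{\gamma} \to \Sigma$ can be taken to be the identity near $\alpha$. Now use lemma \ref{l-local}(b).
\end{proof}

\section{Surfaces of logarithmic genus have empty handles}
\label{section-handle}

Fix $D \geq 2$ and let $t$ and $k$ be as in \eqref{eq-constants}.
\newline
\par
{\bf Definition.} A {\it handle} of $\Sigma$ is a pair $\tau = \lbrace \alpha, \beta \rbrace$ of disjoint arcs whose endpoints lie on
one boundary circle and alternate. Cutting along both arcs lowers the genus by one, and does not change the number of components or
of boundary circles. Put $e_{\tau} = e_{\alpha} e_{\beta}$. This is an orthogonal projection.
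\par
A {\it block} in $\Sigma$ is a connected subsurface $B$ of genus $k$, with one boundary circle, that meets $\partial \Sigma$ in a single
interval $I$. A {\it handle of $B$} is a handle of $\Sigma$ that lies in $B$. Its endpoints then lie in $I$.

\begin{theorem}
Let $\cC$ be a unitary fusion category with $\dim(\cC) \leq D$ and let $B$ be a block in a surface $\Sigma$.
Then no non-zero vector of $V(\Sigma)$ is killed by $e_{\tau}$ for all handles $\tau$ of $B$.
\label{t-handle}
\end{theorem}

The proof occupies the rest of this section, up to corollary \ref{c-identity}. Let $z$ be the orthogonal projection onto the common kernel of these $e_{\tau}$,
and suppose that $z \neq 0$. For linear maps $x, y$ from $V(\Sigma)$ to a Hilbert space, put
\begin{equation*}
\langle x, y \rangle = \op{Tr}(z x^* y) / \op{Tr}(z), \qquad \norm{x}_z = \langle x, x \rangle^{1/2}.
\end{equation*}
This form is positive semidefinite, and $\norm{x}_z$ is at most the operator norm of $x$.
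Let $h$ be a homeomorphism of $B$ that fixes $\partial B$ pointwise, extended by the identity to $\Sigma$. It permutes the handles of $B$,
so its unitary operator commutes with $z$. If $h$ also fixes a disk about an interior point $p$ of $B$, it follows that
\begin{equation}
\langle \iota_{h \gamma}, \iota_{h \gamma'} \rangle = \langle \iota_{\gamma}, \iota_{\gamma'} \rangle
\label{eq-invariance}
\end{equation}
for all simple paths $\gamma, \gamma'$ in $B$ from $I$ to $p$. We shall apply this to paths in the following graph.
\newline
\par
{\bf Definition.} The directed ribbon graph $G$ has four special vertices $o, r, r', p$, and {\it level vertices} $(i,a)$ with
$1 \leq i \leq 2t$ and $1 \leq a \leq 16$. We say that $(i,a)$ has {\it level} $i$, and that it is {\it positive} if $a \leq 8$ and
{\it negative} otherwise. The edges are
\begin{itemize}
\item $o \to r$ and $r' \to p$;
\item $r \to v$ and $v \to r'$ for every level vertex $v$;
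\item $(i,a) \to (i+1,a')$ for all $i < 2t$ and all $a, a'$.
\end{itemize}
To specify the cyclic orders, draw each vertex with its incoming edges on the left and its outgoing edges on the right.
At a positive vertex, the edges to the next level appear from top to bottom in increasing order of the second coordinate of their other
end, and so do the edges from the previous level. At a negative vertex both orders are decreasing. At $r$, the top
outgoing edge is the edge $\eta$ to $(t+1,1)$. All other choices are arbitrary.
\newline
\par
The graph $G$ has fewer than $576t = k$ edges. We embed it in $B$, respecting the cyclic orders, so that
\begin{equation}
G \cap \partial B = \lbrace o \rbrace \subset \op{int}(I) \quad \text{and} \quad B \setminus G \text{ is connected}.
\label{eq-embedding}
\end{equation}
To do so, thicken $G$ without $o$ and its edge. If the result has $b$ boundary circles, glue them to $b$ of the
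circles of a sphere with $b+1$ holes, and join $r$ to a point $o$ on the last circle. The genus of this surface is at most the
rank of $\pi_1(G)$. We raise it to $k$ by taking connected sums with tori away from $G$.

\begin{lemma}
Let $H$ and $H'$ be connected subgraphs of $G$ containing $o$ and $p$. Let $H \to H'$ be a homeomorphism of spaces that is the
identity near $o$ and $p$ and preserves the cyclic orders at the branch points. Then it extends to a homeomorphism of $B$
that fixes $\partial B$ and a disk about $p$.
\label{l-coordinates}
\end{lemma}
\begin{proof}
The map extends to regular neighborhoods of $H \cup \partial B$ and $H' \cup \partial B$. Their complements are connected by
\eqref{eq-embedding}. They have the same Euler characteristic, and their boundaries have already been identified.
So the map extends over them by the classification of surfaces.
\end{proof}

A {\it route} is a directed path from $o$ to a level vertex. The {\it direct route} to $v$ is $o \to r \to v$.
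Two routes that end at different vertices of the same level are {\it forked} if they share an initial segment and are disjoint after it.
If the route $\gamma$ ends at level $i$, let $x_{\gamma}$ be the average of the maps $\iota_{\tilde{\gamma}}$, where
$\tilde{\gamma}$ runs over the $16^{2t-i}$ paths that continue $\gamma$ through the levels $i+1, \dotsc, 2t$ and then go to $r'$ and $p$.
The next lemma says that $x_{\gamma}$ forgets $\gamma$ exponentially fast.

\begin{lemma}
Let $\gamma$ and $\gamma'$ be routes that end at level $i$, and put $\delta_i = 2^{1 + i - 2t}$.
\par
(a) If they are forked and their ends have opposite signs, then $\norm{x_{\gamma} - x_{\gamma'}}_z \leq \delta_i$.
\par
(b) If their ends have the same sign, then $\norm{x_{\gamma} - x_{\gamma'}}_z \leq 2 \delta_i$.
In all cases, $\norm{x_{\gamma} - x_{\gamma'}}_z \leq 3 \delta_i$.
\label{l-forget}
\end{lemma}
\begin{proof}
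A route is forked with the direct route to any other vertex of its last level. So (a) implies (b) at the same level, by the
triangle inequality with one or two direct routes in between. We prove (a) by downward induction on $i$.
For $i = 2t$ it holds because $\norm{x_{\gamma}}_z \leq 1$.
\par
Let $i < 2t$. For a vertex $v$ of level $i+1$, write $\gamma v$ for the extended route, and put
$y_v = x_{\gamma v} - x_{\gamma' v}$. Then
\begin{equation*}
x_{\gamma} - x_{\gamma'} = \frac{1}{16} \sum_v y_v, \qquad \norm{y_v}_z \leq 2 \delta_{i+1} = 4 \delta_i,
\end{equation*}
the inequality by (b) at level $i+1$. It is therefore enough to prove that the sixteen maps $y_v$ are pairwise orthogonal.
\par
Fix $v \neq v'$ at level $i+1$. Let $K$ be the union of the continuations from $v$ and $v'$ to $p$ that occur in our averages.
Let $\mu$ and $\mu'$ be forked routes that end at $v$ and $v'$ respectively. Then $\mu \cup \mu'$ is a tripod with ends $o, v, v'$, which meets $K$ only
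in $v$ and $v'$. The cyclic orders of $\mu \cup \mu' \cup K$ at $v$ and $v'$ do not depend on the routes, because the incoming edges
at a vertex of $G$ are consecutive. Apply lemma \ref{l-coordinates} to a map that is the identity on $K$ and carries one such tripod to another. By
\eqref{eq-invariance}, the number $\langle x_{\mu}, x_{\mu'} \rangle$ depends only on whether $\mu$ leaves the branch point of the
tripod above or below $\mu'$. Call the two values $A^+$ and $A^-$. Now
\begin{equation*}
\langle y_v, y_{v'} \rangle =
\bigl( \langle x_{\gamma v}, x_{\gamma v'} \rangle + \langle x_{\gamma' v}, x_{\gamma' v'} \rangle \bigr)
- \bigl( \langle x_{\gamma v}, x_{\gamma' v'} \rangle + \langle x_{\gamma' v}, x_{\gamma v'} \rangle \bigr),
\end{equation*}
and all four pairs of routes are forked. The first two pairs branch at the ends of $\gamma$ and $\gamma'$. These ends have opposite signs, so the first
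bracket is $A^+ + A^-$. The last two pairs branch where $\gamma$ and $\gamma'$ do, with the roles of the two branches exchanged.
So the second bracket is also $A^+ + A^-$, and $\langle y_v, y_{v'} \rangle = 0$.
\end{proof}

The conditions on $G$ used in this proof are unchanged if we reverse all edges and exchange $o, r$ with $p, r'$.
Lemma \ref{l-coordinates} is symmetric as well. So lemma \ref{l-forget} has a mirror version, in which the final part
of a path is fixed and one averages over its initial part.

\begin{proof}[Proof of theorem \ref{t-handle}]
Let $x$ be the average of $\iota_{\gamma}$ over the directed paths from $o$ to $p$ that visit all $2t$ levels.
Let $x_1$ and $x_2$ be the averages over the paths of the forms
\begin{align*}
\gamma_1 &: \; o \to r \to (1, \ast) \to \dotsb \to (t-1, \ast) \to (t,1) \to r' \to p, \\
\gamma_2 &: \; o \to r \to (t+1,1) \to (t+2, \ast) \to \dotsb \to (2t, \ast) \to r' \to p
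\end{align*}
respectively. The map $x$ is an average of maps $x_{\gamma}$ with $\gamma$ ending at level $t+1$, and $x_2$ is one such map.
So $\norm{x - x_2}_z \leq 3 \delta_{t+1}$. The mirror version gives the same bound for $\norm{x - x_1}_z$. Hence
\begin{equation}
\norm{x_1 - x_2}_z \leq 6 \delta_{t+1} < \epsilon, \quad \text{where} \quad \epsilon = 2^{5-t} \leq \frac{1}{4D^2}.
\label{eq-close}
\end{equation}
Since $f x_1 = 1$, lemma \ref{l-puncture}(a) shows that for every operator $y$ on $V(\Sigma)$,
\begin{equation}
\norm{x_1 y}_z^2 \geq \norm{y}_z^2 / D.
\label{eq-lower}
\end{equation}
\par
Next we choose an arc $\alpha$ in $B$. It starts on $I$ just above $o$, runs above the edge $o \to r$, and crosses the
top edge $\eta$ once, close to $r$. This segment cuts a thin disk off $B \setminus G$, and the rest of $B \setminus G$ is still
connected. So we can continue $\alpha$ back to $I$ without meeting $G$ or the thin disk again.
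\par
Each $\gamma_1$ is disjoint from $\alpha$. Each $\gamma_2$ can be pushed off $\alpha$ across the thin disk, so that it starts on $I$ just
above the initial point of $\alpha$. We also separate $\gamma_1$ and $\gamma_2$ along the edge $r' \to p$. They now meet only at $p$, and
$\beta = \gamma_1 \cup \gamma_2$ is an arc disjoint from $\alpha$. Exactly one endpoint of $\alpha$ lies between the endpoints of $\beta$.
Thus $\lbrace \alpha, \beta \rbrace$ is a handle of $B$. By lemma \ref{l-puncture}(b), $x_1^* x_2$ is the average of the
projections $e_{\beta}$. Since $z e_{\alpha} e_{\beta} = 0$, we get
\begin{equation}
\langle x_1 e_{\alpha}, x_2 \rangle = 0.
\label{eq-zero}
\end{equation}
\par
The two arcs of a handle are non-separating in $B$. Up to isotopy, they are therefore related by a homeomorphism of $B$ that fixes $\partial B$.
So $\op{Tr}(z e_{\alpha}) = \op{Tr}(z e_{\beta})$ for each $\beta$. Using \eqref{eq-close} and \eqref{eq-lower}, we obtain
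\begin{equation*}
\norm{e_{\alpha}}_z^2 = \langle x_1, x_2 \rangle \geq \norm{x_1}_z^2 - \epsilon \geq D^{-1} - \epsilon.
\end{equation*}
By lemma \ref{l-puncture}(c), $e_{\alpha}$ commutes with $x_1^* x_1$. So \eqref{eq-lower} gives
\begin{equation*}
\langle x_1 e_{\alpha}, x_1 \rangle = \norm{x_1 e_{\alpha}}_z^2 \geq D^{-1}(D^{-1} - \epsilon) \geq D^{-2} - \epsilon.
\end{equation*}
On the other hand, \eqref{eq-close} and \eqref{eq-zero} show that this number is at most $\epsilon$. Hence $D^{-2} \leq 2 \epsilon$,
contrary to \eqref{eq-close}. So $z = 0$.
\end{proof}

\begin{corollary}
Let $\cC$ and $\cC'$ be unitary fusion categories of dimension at most $D$ and let $B$ be a block in $\Sigma$. There is a
linear combination of non-empty products of the projections $e_{\tau}$, with $\tau$ a handle of $B$, that acts as the identity on
both $V_{\cC}(\Sigma)$ and $V_{\cC'}(\Sigma)$.
\label{c-identity}
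\end{corollary}
\begin{proof}
By theorem \ref{t-handle} and finite dimensionality, some finite sum of the $e_{\tau}$ is positive definite on
$V_{\cC}(\Sigma) \oplus V_{\cC'}(\Sigma)$. The identity is a polynomial without constant term in this invertible operator.
\end{proof}

\section{Reducing the width of a movie}
\label{section-width}

In this section and the next, $\cC$ and $\cC'$ are unitary fusion categories of dimension at most $D$.
An identity between linear combinations of movies means that their operators agree for $\cC$ and also for $\cC'$, with the same coefficients.

\begin{theorem}
Every closed movie is equal to a linear combination of closed movies of width at most $w(D)$.
\label{t-width}
\end{theorem}

We need a connectivity statement. Its proof is an instance of Putman's trick \cite{P:N}.

\begin{lemma}
Let $\Sigma$ have one boundary circle and genus at least $3k$. Any two blocks in $\Sigma$ are joined by a
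finite chain of blocks in which consecutive members are disjoint.
\label{l-chain}
\end{lemma}
\begin{proof}
Two blocks that differ by a small isotopy are disjoint from a common third block, so isotopic blocks are joined.
View $\Sigma$ as a disk with a row of one-holed tori attached along its boundary. Let $B^1, B^2, B^3$ be disjoint blocks, each made from $k$
consecutive tori. The mapping class group is generated by Dehn twists about curves that involve at most two consecutive tori
(\cite{FM:P}, chapter 4). So each generator $s$ fixes some $B^j$. Then $B^j$ is equal to or disjoint from each of $B^1$ and $s^{\pm 1} B^1$.
By induction on word length, $B^1$ is joined to all its images. By the classification of surfaces, every block is isotopic to such an image.
\end{proof}

\begin{proof}[Proof of theorem \ref{t-width}]
During the proof we count cutting a handle, and the reverse operation, as a single move. If such a move goes between sizes $s$ and $s-1$, the
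suppressed surface has size $s+1$. So it is enough to bring all the remaining sizes down to at most $15k + 10$.
\par
Every move changes the size. A handle changes it by $1$ and an annulus by $4$. Adding a band with both feet on one boundary
circle raises it by $2$. Adding a band between two different circles {\it lowers} it, by $1$ if they lie on the same component and by $2$ otherwise.
Let $s > 15k + 10$ be the largest size in a closed movie. A surface $\Sigma$ of size $s$ then occurs in a fragment
\begin{equation*}
\Sigma' \xrightarrow{\; m' \;} \Sigma \xrightarrow{\; m'' \;} \Sigma''
\end{equation*}
with $\kappa(\Sigma') < s$ and $\kappa(\Sigma'') < s$. We shall write $m'' m'$ as a linear combination of movies in which every size is less than $s$.
Doing this at each surface of size $s$, and then lowering $s$, proves the theorem.
\par
Each of $m'$ and $m''$ has a {\it support} in $\Sigma$. It is an arc, a handle, the pair of feet of a band, or a component that is
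created or deleted. Each support meets at most two boundary circles. By lemma \ref{l-local}, moves with disjoint supports commute.
\newline
{\bf Case 1:} $\Sigma$ has at least six boundary circles. Two of them miss both supports. Let $i$ add a band between these two
and let $c$ cut it again. Then
\begin{equation*}
m'' m' = m'' c\, i\, m' = c\, m'' m'\, i.
\end{equation*}
In the last movie the band is attached to each of $\Sigma'$, $\Sigma$ and $\Sigma''$, and it lowers all three sizes.
\newline
{\bf Case 2:} $\Sigma$ has at most five boundary circles. Then some component has genus at least $(s - 10)/5 > 3k$.
Cutting it along an arc or a handle leaves a component of genus at least $k$. So there are blocks $B'$ and $B''$ that miss the
supports of $m'$ and $m''$ respectively.
\par
By a {\it reducer} we mean either a block or a band to be attached between two different boundary circles. Call two reducers {\it compatible} if they are
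disjoint and at least one is a block. There is a chain of reducers
\begin{equation*}
B' = \rho_0, \; \rho_1, \; \dotsc, \; \rho_n = B''
\end{equation*}
in which consecutive members are compatible. If $\Sigma$ has one boundary circle, this is lemma \ref{l-chain}. Otherwise we shrink the intervals in which $B'$ and $B''$
meet $\partial \Sigma$, take $n = 2$, and let $\rho_1$ be a band that avoids them.
\par
For each reducer $\rho$, the identity of $V(\Sigma)$ is a linear combination of movies $a b$ with the following properties:
both $a$ and $b$ consist of moves in $\rho$, all their surfaces have size at most $s$, and the surface where $b$ ends and $a$ begins has size less than $s$.
For a band this is the identity $c\, i = 1$. For a block it follows from corollary \ref{c-identity}, on taking $b$ to be the first handle cut in each product.
Insert these expressions for $\rho_0, \dotsc, \rho_n$ between $m'$ and $m''$. Then $m'' m'$ becomes a linear combination of movies
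\begin{equation*}
(m'' a_n) (b_n a_{n-1}) \dotsm (b_1 a_0) (b_0 m') = (a_n m'') (a_{n-1} b_n) \dotsm (a_0 b_1) (m' b_0),
\end{equation*}
where we have commuted the two factors in each bracket.
\par
Consider the sizes on the right. The change of size caused by a move in one of two compatible reducers is not affected by the other reducer.
In the bracket $a_{j-1} b_j$, the movie $b_j$ is performed while $\rho_{j-1}$ is lowering the size, and then $a_{j-1}$ is performed while $\rho_j$ is
lowering it. So all sizes there are less than $s$. In the bracket $m' b_0$, the movie $b_0$ is performed on $\Sigma'$, so its sizes are at most
$\kappa(\Sigma')$, and $m'$ then ends at size $s - 1$. In the same way, $a_n m''$ starts at size $s-1$ and has size at most $\kappa(\Sigma'')$ afterwards.
\end{proof}

\section{Unitary fusion categories are determined by the indicators of logarithmic width}
\label{section-determine}

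Call a pair of linear maps, one for $\cC$ and one for $\cC'$, {\it admissible} if it is given by a single linear combination of movies.
Vectors are regarded as maps from $V(\emptyset)$. Admissible maps are closed under composition, tensor product and adjoints.
In the next lemma the edges of a ribbon graph are oriented, and circles are allowed as components.

\begin{lemma}
The following maps on $V(\Gamma)$ are admissible.
\par
(a) Multiplication by $\phi(d_X)$, where $X$ is the label of a given edge and $\phi$ is any function.
\par
(b) The reconnection of two edges. This map is zero if their labels differ, and otherwise it exchanges their heads.
\par
(c) The evaluation $V(\Gamma) \to \CC$, if $\Gamma$ is connected and planar.
\label{l-admissible}
\end{lemma}
\begin{proof}
Choose a point on each of two edges, or two points on one edge. Add a band that joins the left sides of the edges at these points.
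Then cut along the arc that crosses the first edge, runs along the band, and crosses the second edge. The two strands cross this arc in opposite
directions. The projection of $X \otimes Y^*$ onto its $\one$-isotypic part is $\delta_{X,Y}\, d_X^{-1} \op{coev} \circ \op{ev}$.
So this movie is $d_X^{-1}$ times the reconnection.
\par
Applied to two points on one edge, the movie splits off a circle, and a second application merges the circle back. The composite multiplies by $d_X^{-2}$.
The two categories have only finitely many dimensions $d_X$, all positive, so one polynomial in $d_X^{-2}$ agrees with $\phi(d_X)$ on all of them.
This proves (a), and (b) follows. For (c), fill all holes but one using lemma \ref{l-puncture}(a). Then add a band to the resulting disk and delete the annulus.
\end{proof}

Next we encode the category as a single operator. Let
\begin{equation*}
E = \bigoplus_{a,b,c \in \op{Irr}(\cC)} \Hom(c, a \otimes b),
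\end{equation*}
with the inner product $\varphi^{\dagger} \psi \in \op{End}(c) = \CC$ on each summand. Composition identifies $E^*$ with
$\bigoplus \Hom(a \otimes b, c)$. The associativity constraint gives unitary maps
\begin{equation*}
\bigoplus_{m} \Hom(m, a \otimes b) \otimes \Hom(x, m \otimes c) \longrightarrow
\bigoplus_{n} \Hom(n, b \otimes c) \otimes \Hom(x, a \otimes n),
\end{equation*}
whose matrix entries are the $F$-symbols. Let $F \in \op{End}(E \otimes E)$ be their sum, extended by zero to the other summands.
Define $E'$ and $F'$ in the same way for $\cC'$. A {\it complete contraction} is a number obtained from a tensor product of copies of $F$, $F^*$
and $\op{id}_E$ by pairing every factor $E$ with a factor $E^*$.

\begin{lemma}
Every complete contraction is a linear combination of indicators, with the same coefficients for $\cC$ and $\cC'$.
\label{l-contraction}
\end{lemma}
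\begin{proof}
Consider trivalent ribbon graphs $\Gamma$ in which each vertex either splits one edge into two or merges two into one.
By \eqref{eq-spine}, $V(\Gamma)$ is the subspace of $E^{\otimes s} \otimes (E^*)^{\otimes s}$ on which the labels at the two ends of each edge agree.
There is one factor $E$ for each splitting vertex and one factor $E^*$ for each merging vertex. Call a tensor admissible if it is an admissible vector in some such
$V(\Gamma)$. Tensor products of admissible tensors are admissible.
\par
Contractions of admissible tensors are also admissible. Let $v$ be a splitting vertex and $v'$ a merging vertex. For each of the three pairs of corresponding half-edges at $v$ and $v'$, perform a
reconnection that joins them, unless they are joined already. On tensors, this is the projection onto the part where the labels at $v$ and $v'$ agree.
The two vertices now form a separate planar theta graph. Its evaluation on $\varphi \in \Hom(c, a \otimes b)$ and $\psi \in \Hom(a \otimes b, c)$ is
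$d_c$ times the scalar $\psi \varphi$. We remove the factor $d_c$ by lemma \ref{l-admissible}(a).
\par
It remains to show that $F$, $F^*$ and $\op{id}_E$ are admissible. Choose orthonormal bases of the summands of $E$ and use their adjoints in $E^*$.
This gives an orthogonal basis of each $V(\Gamma)$, in which the squared norms are products of fixed powers of the dimensions of the edge labels.
Let $\Gamma$ be the planar tetrahedron with splitting vertices $\varphi_1, \varphi_2$ and merging vertices $\psi_1^{\dagger}, \psi_2^{\dagger}$, arranged as in
the definition of $F$. It evaluates to $d_x \langle \psi_1 \otimes \psi_2, F (\varphi_1 \otimes \varphi_2) \rangle$.
The adjoint of the evaluation is thus an admissible vector whose coordinates are the matrix entries of $F^*$, up to factors that
lemma \ref{l-admissible}(a) removes. The mirror image of $\Gamma$ gives $F$, and the theta graph gives $\op{id}_E$.
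\end{proof}

\begin{lemma}
If all complete contractions agree for $\cC$ and $\cC'$, then $\cC \simeq \cC'$.
\label{l-orbit}
\end{lemma}
\begin{proof}
The trace of $\op{id}_E$ is a complete contraction, so we may identify the Hilbert spaces $E$ and $E'$. By the first fundamental theorem of invariant theory
\cite{W:CG}, the complete contractions span the $\op{U}(E)$-invariant polynomials in the entries of $F$ and their conjugates.
Invariant polynomials separate the orbits of a compact group. So there is a unitary $u : E \to E'$ such that $u \otimes u$ carries $F$ to $F'$.
\par
Let $L_m$, $R_m$ and $P_m$ be the projections of $E$ onto the sum of the spaces $\Hom(c, a \otimes b)$ with $a = m$, with $b = m$, and with $c = m$ respectively.
Each of these three families consists of non-zero, mutually orthogonal projections, and
\begin{equation*}
F^* F = \sum_m P_m \otimes L_m, \qquad F F^* = \sum_m P_m \otimes R_m.
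\end{equation*}
The first tensor factors of $F^* F$ span the algebra $\bigoplus_m \CC P_m$. Hence conjugation by $u$ carries this algebra onto its counterpart for $\cC'$.
So there is a bijection $\sigma: \op{Irr}(\cC) \to \op{Irr}(\cC')$ with $u P_m u^{-1} = P'_{\sigma m}$. The two formulae then give
$u L_m u^{-1} = L'_{\sigma m}$ and $u R_m u^{-1} = R'_{\sigma m}$. Therefore $u$ restricts to isomorphisms
$\Hom(c, a \otimes b) \to \Hom(\sigma c, \sigma a \otimes \sigma b)$ that intertwine the associativity constraints.
In particular $\sigma$ preserves the fusion rules and the unit. These are the data of a tensor equivalence.
\end{proof}

\begin{proof}[Proof of theorem \ref{t-main}(a)]
Equivalent categories have the same indicators. Conversely, suppose that the indicators of width at most $w(D)$ agree.
By theorem \ref{t-width}, all indicators agree. By lemma \ref{l-contraction}, all complete contractions agree, and lemma \ref{l-orbit} applies.
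\end{proof}

\section{Tensor, braided and Morita equivalence can be decided in quasi-polynomial time}
\label{section-algorithm}

There are infinitely many movies of a given width, but they can all be compared by one computation in linear algebra.
The method is the usual equivalence test for weighted automata; see \cite{Tz:P}.

\begin{proof}[Proof of theorem \ref{t-main}(b)]
Put $n = 6 w(D) + 1$. Let $\cG$ be the set of ribbon graphs with at most $n$ edges and at most $n$ vertices, with numbered vertices and half-edges.
Then $\abs{\cG} \leq n^{O(n)}$. Since $\dim \Hom(\one, X_1 \otimes \dotsb \otimes X_j) \leq d_{X_1} \dotsm d_{X_j}$, formula \eqref{eq-spine} gives
$\dim V(\Gamma) \leq D^n$ for $\Gamma \in \cG$.
\par
Consider the following operations between members of $\cG$: an isomorphism; the contraction of an edge that is not a loop, and its inverse;
the deletion or insertion of an edge; and the birth or death of a component that is a single loop. They induce, in order, homeomorphisms, the maps
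$c_{\alpha}$ and $i_{\alpha}$, and the birth and death maps. Use bases of $V(\Gamma)$ given by trivalent trees at the vertices. Then each operation is computed
by recouplings and rotations, whose matrices are determined rationally by the $F$-symbols and the $d_X$.
All these matrices can be written down in $D^{O(n)}$ arithmetic operations. The unitary structure is not used for this.
\par
Every walk from $\emptyset$ to $\emptyset$ by these operations is a closed movie. Conversely, every closed movie of width at most $w(D)$ is realized by such a walk.
To see this, call a spine reduced if each component is a point, a single loop, or trivalent. A reduced spine of $\Sigma$ has at most $6 \kappa(\Sigma)$ edges and
vertices. Any two reduced spines are related by isotopies and flips \cite{H:T}, and a flip is a contraction followed by the inverse of a contraction.
For a cut along $\alpha$, or its reverse, use a reduced spine of $\Sigma_{\alpha}$ together with one edge dual to $\alpha$. This spine of $\Sigma$ can be made reduced without leaving $\cG$.
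So by part (a), $\cC \simeq \cC'$ if and only if every walk from $\emptyset$ to $\emptyset$ has the same value for both categories.
\par
Let $W(\Gamma) \subset V_{\cC}(\Gamma) \oplus V_{\cC'}(\Gamma)$, for $\Gamma \in \cG$, be the smallest family of subspaces that is stable under the operations and has
$(1,1) \in W(\emptyset)$. The space $W(\emptyset) \subset \CC^2$ is spanned by the pairs of values of these walks. Hence
\begin{equation*}
\cC \simeq \cC' \quad \text{if and only if} \quad \dim W(\emptyset) = 1.
\end{equation*}
To compute the $W(\Gamma)$, start with $(1,1)$ and apply every operation to every stored vector. Store a result, with the walk that produced it,
only if it is independent of the vectors already stored at the same graph. At most $2 \abs{\cG} D^n$ vectors are stored, so Gaussian elimination does this in
$D^{O(n)} = D^{O(\log D)}$ operations. If a second vector is stored at $\emptyset$, its walk separates the categories.
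\end{proof}

\begin{theorem}
For unitary fusion categories of dimension at most $D$, the following can be decided deterministically in $D^{O(\log D)}$ operations.
\par
(a) Braided equivalence of two braided categories, whose $R$-symbols are added to the input.
\par
(b) Morita equivalence, if finding a root of a polynomial in one variable is allowed as an operation.
\label{t-Morita}
\end{theorem}
\begin{proof}
(a) The braiding defines an operator $T$ on $E$ that maps $\Hom(c, a \otimes b)$ to $\Hom(c, b \otimes a)$. Every braiding on a unitary fusion
category is unitary \cite{G:B}, so $T^{-1} = T^*$. Both $T$ and $T^{-1}$ are vectors in $V(\Theta)$, where $\Theta$ is the theta graph whose thickening is
a one-holed torus. Allow two more moves: the birth of this thickening, carrying $T$ or $T^{-1}$. The indicators of the resulting movies are invariants of braided equivalence.
\par
The new moves raise the size by $3$, and their support is a component with one boundary circle. So the proof of theorem \ref{t-width} applies unchanged.
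In lemma \ref{l-contraction} the tensors $T$ and $T^*$ are now admissible as well. If all the indicators agree, then the unitary $u$ in
lemma \ref{l-orbit} can be chosen to carry the pair $(F,T)$ to $(F',T')$, and the equivalence is braided. Finally, add the two births to the operations used by the algorithm.
\par
(b) Two fusion categories are Morita equivalent if and only if their Drinfeld centers are braided equivalent (\cite{ENO:W}, theorem 3.1).
The center of $\cC$ is unitary and has dimension $\dim(\cC)^2$ (see \cite{Mu:II}, \cite{G:B}). By (a), it is enough to compute its $F$-symbols and $R$-symbols.
The simple objects of the center, with their half-braidings, correspond to the simple modules of the tube algebra \cite{I:LR}. This algebra is semisimple, and its dimension is
$\sum_{X,Y,Z} \dim \Hom(X \otimes Y, Y \otimes Z) \leq D^3$.
\par
It can be decomposed in $D^{O(1)}$ operations. Indeed, if a corner of the algebra has dimension greater than one, subtract an eigenvalue from a non-scalar element
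of it. The result generates a proper non-zero left ideal of the corner, and an idempotent generator of that ideal is found by solving linear equations. Repeating this gives
primitive idempotents. Once the half-braidings are known, the morphism spaces of the center and its $F$-symbols and $R$-symbols are found by linear algebra in spaces of dimension $D^{O(1)}$.
\end{proof}

{\bf Remark.} The same method decomposes a Kac algebra of dimension $D$, given by its structure constants, and computes the $F$-symbols of its representation category.
So in the model of theorem \ref{t-Morita}(b), one can decide in $D^{O(\log D)}$ operations whether two Kac algebras have equivalent representation categories.
For Kac algebras, theorem \ref{t-main}(a) answers Montgomery's question affirmatively, once the Frobenius-Schur indicators are replaced by the indicators of width $w(D)$.

\end{document}
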